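# Stability of rarefaction–contact–rarefaction waves of arbitrary strength for the bipolar Vlasov–Poisson–Boltzmann system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Wang and Wang proved that the superposition of a viscous contact wave and two rarefaction waves is asymptotically stable for the one-dimensional bipolar Vlasov–Poisson–Boltzmann system, provided the total wave strength is small. We remove this assumption: all three waves may have arbitrary strength. We require only first derivatives of the perturbation, and we show that the electric field and the difference of the two species decay exponentially. The Boltzmann equation is included as a special case.

## 1. Introduction

### 1.1. The system

Let $F_A,F_B$ be the distributions of the two species at position $y\in\mathbb R$ and velocity $\xi\in\mathbb R^3$, and let $E$ be the electric field. Put $F=(F_A+F_B)/2$ and $D=(F_A-F_B)/2$. A subscript $\xi$ always means $\partial_{\xi_1}$. The hard-sphere bipolar Vlasov–Poisson–Boltzmann (VPB) system is
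$$
\begin{gathered}
F_t+\xi_1F_y+ED_\xi=Q(F,F),\qquad D_t+\xi_1D_y+EF_\xi=Q(D,F),\\
E_y=2n,\qquad n=\int D\,d\xi,
\end{gathered}\tag{1.1}
$$
where
$$
Q(h_1,h_2)=Q^+-Q^-=\int_{\mathbb R^3}\int_{S^2_+}\big(h_1(\xi')h_2(\xi_*')-h_1(\xi)h_2(\xi_*)\big)|(\xi-\xi_*)\cdot\Omega|\,d\Omega\,d\xi_* .
$$
This is the system of [1], whose collision operator is $Q/2$. We take the gas constant to be $1$. For $U=(v,u,\theta)$ set
$$
M_U=\frac{e^{-|\xi-u|^2/(2\theta)}}{v(2\pi\theta)^{3/2}},\qquad p=\frac\theta v,\qquad s=\frac32\ln\theta+\ln v,\qquad \lambda_\pm=\pm\sqrt{\frac{5p}{3v}} .
$$
The fluid state $U$ of $F$ is defined by requiring $G=F-M_U$ to be *microscopic*, that is, $\int(1,\xi,|\xi|^2)G\,d\xi=0$.

As in [1], we use the mass coordinate $x$, given by $dx=v^{-1}(dy-u_1dt)$ and $x=0$ at $(t,y)=(0,0)$. From now on $\partial_t$ is taken at fixed $x$. Write
$$
\partial=v^{-1}\partial_x,\qquad \mathcal T=\partial_t+(\xi_1-u_1)\partial .
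$$
These are the Eulerian space derivative and transport operator, so they commute. Moreover $\int(\mathcal T\varphi)v\,dx=\frac d{dt}\int\varphi v\,dx$.

### 1.2. The wave

Let $U_\pm=(v_\pm,u_{1\pm}\mathbf e_1,\theta_\pm)$. We assume only that their Euler Riemann solution contains **no shock and no vacuum**. That is, there are states $U^*_\pm=(v^*_\pm,u^*\mathbf e_1,\theta^*_\pm)$ with a common pressure $p^*>0$ such that
$$
v_\pm^*\ge v_\pm,\qquad s(U^*_\pm)=s(U_\pm)=:s_\pm,\qquad u^*=u_{1\pm}-\int_{v_\pm}^{v_\pm^*}\lambda_\pm(v,s_\pm)\,dv. \tag{1.2}
$$
For $T\ge1$ put $\tau=t+T$ and $z=x/\sqrt\tau$. Let $\mu(\theta),\kappa(\theta)>0$ be the Chapman–Enskog viscosity and heat conductivity.

The smooth rarefaction $U^\pm$ lies on the rarefaction curve joining $U_\pm$ and $U_\pm^*$. It is determined by $\lambda_\pm(U^\pm)=\ell(\tau,x)$, where
$$
\ell_\tau+\ell\ell_x=0,\qquad \ell(0,x)=\ell_0(x)=\tfrac12(\ell_r+\ell_l)+\tfrac12(\ell_r-\ell_l)\tanh x,
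$$
and $\ell_l\le\ell_r$ are the edge speeds of the corresponding fan.

Let $a(\theta)=2p^*\kappa(\theta)/(5\theta)$. For all $\theta^*_\pm>0$, the problem
$$
(a(\Theta)\Theta')'+\tfrac z2\Theta'=0,\qquad \Theta(\pm\infty)=\theta^*_\pm
$$
has a unique solution $\Theta(z)$, which is monotone [2]. The contact wave and the composite wave are
$$
U^c=\Big(\frac\Theta{p^*},\ \Big(u^*+\frac{a(\Theta)\Theta_x}{p^*}\Big)\mathbf e_1,\ \Theta\Big),\qquad
\bar U=U^c+U^-+U^+-U_-^*-U_+^* .
$$
Up to the time origin, this is the profile of [1]. Bars denote quantities evaluated at $\bar U$. In particular $\bar M=M_{\bar U}$.

### 1.3. The result

For a global Maxwellian $M_\star$ with temperature $\theta_\star$, put
$$
|h|_\star^2=\int\frac{h^2}{M_\star}d\xi,\qquad |h|_{\star\pm}^2=\int\langle\xi\rangle^{\pm1}\frac{h^2}{M_\star}d\xi .
$$
Double bars indicate an additional $L^2$ norm in $x$. With $f=F-\bar M$, define
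$$
\mathcal E(t)=\|(f,f_x,f_\xi,D,D_x,D_\xi)\|_\star^2+\|E\|^2 .
$$
A *solution* is a distributional solution for which, on bounded time intervals, $v$ is bounded above and away from zero, $E\in C_tL^2$, and these six functions are continuous in $\|\cdot\|_\star$ and square integrable in time in $\|\cdot\|_{\star+}$.

**Theorem.** *Let $U_\pm$ be any states satisfying (1.2), and let $M_\star$ be any Maxwellian with $2\theta_\star>\max(\theta_-,\theta_+)$. There are $T_0,\varepsilon_0,c,C>0$ with the following property. If $T\ge T_0$ and the data satisfy $E_y=2n$ and $\mathcal E(0)\le\varepsilon_0$, then (1.1) has a unique global solution, and*
$$
\sup_{t\ge0}\mathcal E(t)\le C\big(\mathcal E(0)+T^{-1/3}\big), \tag{1.3}
$$
$$
\lim_{t\to\infty}\sup_x\big(|F_A-\bar M|_\star+|F_B-\bar M|_\star\big)=0, \tag{1.4}
$$
$$
\|D(t)\|_\star+\|E(t)\|_{H^1}\le Ce^{-ct}\big(\|D(0)\|_\star+\|E(0)\|\big). \tag{1.5}
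$$
*If $F_A,F_B\ge0$ initially, they remain nonnegative. The constants are uniform when $(U_\pm,U_\pm^*)$ ranges over a compact set on which the hypotheses hold.*

The condition on $\theta_\star$ says exactly that $|M_{U_\pm}|_\star<\infty$. It can be met for every wave. Any of the three waves may be absent.

The condition $T\ge T_0$ makes the initial profile slowly varying, like the small smoothing parameter in [5]. It does not restrict the amplitude. The limit in (1.4) does not depend on $T$, because $|\bar U_t|\lesssim\tau^{-1}$.

### 1.4. Previous results and what is new

For bipolar VPB, Li–Wang–Yang–Zhong [3] proved the stability of a single weak shock profile and of a single rarefaction wave. Li–Wang–Wang [1] proved (1.4) when $\delta=|U_+-U_-|$ is small and the perturbation is small together with its derivatives up to order two.

For the Boltzmann equation, rarefaction waves were treated by Liu–Yang–Yu–Zhao [4], weak contact waves by Huang–Yang and Huang–Xin–Yang [6], and weak generic Riemann solutions by Wang–Yu [7]. The rarefaction theorems of [4] and of Duan–Liu [5] do not require the strength to tend to zero. They do require $\sup\bar\theta<2\inf\bar\theta$, and they require the wave to stay within a fixed distance of one constant state.

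For the Navier–Stokes equations, strong rarefactions are stable [8]. The theorems on contact and composite waves in [9, 10, 11], including those for large perturbations, assume a weak contact wave. Exponential decay of $(D,E)$ is known near a constant Maxwellian [12, 13].

To my knowledge, the following are new.

1. The contact wave and both rarefactions have arbitrary strength, with no bound on the temperature ratio. This is new already for the Boltzmann equation ($D=E=0$).
2. The exponential decay (1.5) holds along all these waves.
3. Only one $x$-derivative and one $\xi_1$-derivative are needed, and the Gaussian tails may be arbitrarily wide.

The theorem contains the existence and convergence assertions of [1]. Indeed, for small $\delta$ the initial profile of [1] differs from ours with $T=T_0$ by $O(\delta)$ in $H^1$, and our constants are uniform. The paper [1] also propagates second derivatives, which we neither assume nor estimate. We do not treat shocks or large perturbations.

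### 1.5. Method

Smallness of the wave has two essential uses in [1].

The first is to make the linearized collision operators along the wave coercive in a single Maxwellian weight. We use instead the weight $(\bar M+\eta M_\sharp)^{-1}$, where $M_\sharp$ is a hot Maxwellian (Lemma 3). The idea of combining a local and a hotter global Maxwellian goes back to Caflisch [14], who used it to split the solution.

The second is to absorb an error of size $\tau^{-1}e^{-cz^2}|U-\bar U|^2$, which is as large as the dissipation. We prove that this error is negligible for every contact strength. For the entropy mode we use an explicit bounded truncation of the Gaussian weight familiar from self-similar diffusion (Lemma 2). For the acoustic modes we use transversality, in the spirit of [9, 11] and of Alinhac's ghost weight.

We also use the micro–macro decomposition and Chapman–Enskog correction of [15, 4, 3], and compensating functionals of Kawashima type.

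## 2. The profile and the entropy weight

Put
$$
\gamma=\tau^{-1/2}\langle z\rangle^{-2},\qquad \bar\Sigma=-\tfrac43\mu(\bar\theta)\frac{\bar u_{1x}}{\bar v}\mathbf e_1,\qquad \bar q=-\kappa(\bar\theta)\frac{\bar\theta_x}{\bar v}.
$$

**Lemma 1.** *For large $T$, a fixed neighbourhood of the range of $\bar U$ lies in a compact box $\mathcal K\subset\{v>0,\ 0<\theta<2\theta_\star\}$, and*
$$
\begin{gathered}
|\bar U_x|\lesssim\gamma+\tau^{-1},\qquad |\bar U_t|+|\bar u_x|\lesssim\tau^{-1},\\
\|\bar U_x\|\lesssim\tau^{-1/4},\qquad\|\bar u_x\|\lesssim\tau^{-1/2},\qquad\|(\bar U_{xx},\bar U_{xt})\|\lesssim\tau^{-3/4},
\end{gathered}\tag{2.1}
$$
$$
\gamma\big(|\bar\theta-\Theta|+|\bar p-p^*|\big)+|(\bar\theta-\Theta)_x|\lesssim\tau^{-1}, \tag{2.2}
$$
$$
\bar v_t=\bar u_{1x}\ge-C\gamma^2,\qquad \bar s_t=\tfrac52\Theta_t/\Theta+O(\tau^{-1}\gamma^2)=O(\gamma^2), \tag{2.3}
$$
$$
\bar u_t+\bar p_x\mathbf e_1+\bar\Sigma_x=R_1\mathbf e_1,\qquad\bar\theta\bar s_t+\bar q_x=R_2,\qquad\|R_i\|_{L^1}+\|R_i\|\lesssim\tau^{-1}. \tag{2.4}
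$$

*Proof.* The profile equation gives $a\Theta'=\mathrm{const}\cdot\exp(-\int_0^z\frac{z'}{2a}dz')$. Hence $\Theta$ approaches its limits, and its derivatives decay, at a Gaussian rate. The wave $U^c$ has pressure $p^*$ and satisfies $v^c_t=u^c_{1x}$ and $\Theta s^c_t=(\kappa(\Theta)\Theta_x/v^c)_x$ exactly. Its momentum residual is $O(\tau^{-3/2}e^{-cz^2})$.

Each $U^\pm$ solves the Euler equations, has constant entropy, and satisfies $u^\pm_{1x}\ge0$. Along $x=x_0+\tau\ell_0(x_0)$,
$$
\ell_x=\frac{\ell_0'}{1+\tau\ell_0'},\qquad \ell_{xx}=\frac{\ell_0''}{(1+\tau\ell_0')^3}.
$$
Thus $0\le\ell_x\le\tau^{-1}$, $\|\ell_x\|_{L^1}\lesssim1$ and $|\ell_{xx}|\le2\ell_x$. Since $\ell_{xx}$ changes sign at most once, $\|\ell_{xx}\|_{L^1}\le2/\tau$.

Choose $c_1>0$ with $2c_1<|\lambda_\pm(U^*_\pm)|$. In the regions $x<-c_1\tau$, $|x|\le c_1\tau$ and $x>c_1\tau$, the function $\bar U$ equals $U^-$, $U^c$ and $U^+$ respectively, up to an error which is $O(e^{-c(\tau+|x|)})$ together with its derivatives. In the outer regions $\gamma\lesssim\tau^{-3/2}$. Finally, $\theta_\pm^*\le\theta_\pm$ and $e^{-c(\tau+|x|)}\lesssim\tau^{-1}\gamma^2$. All the claims follow. ∎

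**Lemma 2.** *Let $r(z)=1/a(\Theta(z))$. There is a smooth bounded function $\Psi$ with $|\Psi'|\lesssim\langle z\rangle^{-3}$ and*
$$
V:=\tfrac z2(r\Psi'-r')+\Psi''-(\Psi')^2\ge c\langle z\rangle^{-4}.
$$

*Proof.* For $\sigma>0$ let $\chi=(1+\sigma z^4)^{-1}$, $\Psi(0)=0$ and $\Psi'=\frac12zr\chi$. Then $\Psi'$ is integrable. Using $z\chi'=-4\chi(1-\chi)$ and $1-\chi=\sigma z^4\chi$, we find
$$
\frac V\chi=\frac r2+(1-\chi)\Big(\frac{z^2r^2}4-2r\Big)-\frac\sigma2z^5r' .
$$
The middle term is negative only where $z^2<8/r$, and there it is $O(\sigma)$. The last term is $O(\sigma)$ everywhere, since $r'$ has Gaussian decay. As $\inf r>0$, a small fixed $\sigma$ gives $V\ge r\chi/4$. ∎

We write $m=e^{\Psi(z)}$. Then $m\asymp1$, $|m_x|\lesssim\gamma$ and $|m_t|\lesssim\tau^{-1}$.

## 3. Coercivity on an arbitrary compact set of states

Let $M_\sharp=e^{-|\xi|^2/(4\theta_\star)}$. For functions of $\xi$, the unstarred norms $|\cdot|$, $|\cdot|_\pm$, $\|\cdot\|$, $\|\cdot\|_\pm$ are defined with $M_\sharp$ in place of $M_\star$. They are dominated by the starred norms, and they dominate all polynomial moments. Any polynomial times $M_U$ is $O(M_\sharp)$, uniformly for $U\in\mathcal K$.

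With or without stars,
$$
|Q^\pm(h_1,h_2)|_-\lesssim|h_1|_+|h_2|+|h_1||h_2|_+ . \tag{3.1}
$$
This standard bound follows from Cauchy–Schwarz, the collisional invariance of a product of two Maxwellians, and the pre/post-collisional change of variables. By translation invariance, $\partial_{\xi_1}$ obeys the Leibniz rule on $Q$.

Let $L_Uh=Q(h,M_U)+Q(M_U,h)$ and $N_Uh=Q(h,M_U)$. Let $P_U$ be the projection onto $\ker L_U=\operatorname{span}\{1,\xi,|\xi|^2\}M_U$ along the microscopic functions, and let $P^0_Uh=vM_U\int h\,d\xi$. We use the classical spectral gap
$$
-\int\frac{hL_Uh}{M_U}d\xi\ge c\int\langle\xi\rangle\frac{(h-P_Uh)^2}{M_U}d\xi, \tag{3.2}
$$
and the same inequality for $(N_U,P_U^0)$; see [16, 3]. By scaling and translation, both are uniform on $\mathcal K$.

Define
$$
w_\eta=\frac1{M_U+\eta M_\sharp},\qquad 0<\eta\le1 .
$$
Then $c/M_\sharp\le w_\eta\le1/(\eta M_\sharp)$, with $c$ independent of $\eta$. We write $o_\eta$ for quantities that tend to zero with $\eta$, uniformly on $\mathcal K$.

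**Lemma 3.** *There are $c,\eta_0>0$ such that the following hold for $U\in\mathcal K$.*

*(a) For $0<\eta\le\eta_0$,*
$$
-\int h\,L_Uh\,w_\eta\,d\xi\ge c\int\langle\xi\rangle(h-P_Uh)^2w_\eta\,d\xi-o_\eta|P_Uh|^2 .
$$

*(b) For a large constant $A$, the weight $w_\star=M_\star^{-1}+Aw_{\eta_0}\asymp M_\star^{-1}$ satisfies*
$$
-\int h\,L_Uh\,w_\star\,d\xi\ge c|h|_{\star+}^2-C|P_Uh|^2 .
$$

*(c) Let $\mathcal M_\pm$ be the space of microscopic functions with $|h|_\pm<\infty$. Then $L_U:\mathcal M_+\to\mathcal M_-$ is an isomorphism, and its inverse depends smoothly on $U$.*

*Parts (a) and (b) also hold for $(N_U,P_U^0)$.*

*Proof.* Write $M=M_U$ and $L_U=-\nu+K$, where $\nu\asymp\langle\xi\rangle$. By Carleman's representation [16], the kernel of $K$ is a linear combination, with bounded coefficients, of
$$
k_1=|\xi-\xi'|M(\xi),\qquad k_2=\frac{e^{-\alpha^2/(2\theta)}}{|\xi-\xi'|},\qquad\text{where }\ \alpha=(\xi-u)\cdot\frac{\xi-\xi'}{|\xi-\xi'|}.
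$$
The operator $N_U$ has the same form, with $k_2$ only. Put $\alpha'=\alpha-|\xi-\xi'|$.

Let $\hat M$ be one of $M,M_\sharp,M_\star$. Its temperature satisfies $\hat\theta>\theta/2$, uniformly on $\mathcal K$. As in the weighted Grad estimate of [17],
$$
k_2\sqrt{\frac{\hat M(\xi')}{\hat M(\xi)}}=\frac1{|\xi-\xi'|}\exp\Big[-\Big(\frac1{2\theta}-\frac1{4\hat\theta}\Big)\alpha^2-\frac{\alpha'^2}{4\hat\theta}+O(|\xi-\xi'|)\Big].
$$
This is at most $k_0(\xi-\xi')$, where $k_0(\xi)=C|\xi|^{-1}e^{-c|\xi|^2}\in L^1$. The same bound holds for $k_1$, since $M\hat M^{-1/2}$ has Gaussian decay.

Now observe that
$$
\frac{w_\eta(\xi)}{w_\eta(\xi')}\le\max\Big\{\frac{M(\xi')}{M(\xi)},\frac{M_\sharp(\xi')}{M_\sharp(\xi)}\Big\}.
$$
Hence the kernel of $K_\eta=w_\eta^{1/2}Kw_\eta^{-1/2}$ is $O(k_0)$, uniformly for $0\le\eta\le1$. For $|\xi|,|\xi'|\le R$, the kernel of $K_\eta-K_0$ is bounded by $C_R\eta k_0$. Young's inequality gives, for every $R\geq 1$,
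$$
\Big|\int\varphi(K_\eta-K_0)\varphi\,d\xi\Big|\le(C_R\eta+CR^{-1/2})\int\langle\xi\rangle\varphi^2d\xi .
$$
Take $\varphi=w_\eta^{1/2}h$, and let $\Pi$ be the $L^2$ projection onto $\operatorname{span}\{1,\xi,|\xi|^2\}M^{1/2}$. By (3.2),
$$
-\int hL_Uh\,w_\eta\ge c\int\langle\xi\rangle(\varphi-\Pi\varphi)^2-o_\eta\int\langle\xi\rangle\varphi^2 . \tag{3.3}
$$
Both $w_\eta^{-1/2}$ and $Mw_\eta^{1/2}$ differ from $M^{1/2}$ by at most $(\eta M_\sharp)^{1/2}$. Put $\varphi_1=w_\eta^{1/2}(h-P_Uh)$. Since $h-P_Uh$ is microscopic, we obtain in $L^2(\langle\xi\rangle d\xi)$
$$
\Pi\varphi_1=O(\eta^{1/2}\|\varphi_1\|_{L^2_\xi}),\qquad(I-\Pi)(w_\eta^{1/2}P_Uh)=O(\eta^{1/2}|P_Uh|).
$$
Also $w_\eta^{1/2}P_Uh=O(|P_Uh|)$ in that space, because $w_\eta\le1/M$. Substitution in (3.3) proves (a).

The kernel bound with $\hat M=M_\star$ gives
$$
-\int hL_Uh/M_\star\ge c|h|_{\star+}^2-C|h|_\star^2\ge\tfrac c2|h|^2_{\star+}-C'|h|^2,
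$$
since the two weights are comparable on bounded sets. Adding a large multiple of (a) proves (b). The proofs for $N_U$ are identical.

For (c), note that $L_U:\mathcal M_+\to\mathcal M_-$ is bounded and smooth in $U$ by (3.1), and injective by (a). Given $S\in\mathcal M_-$, part (a) and the Lax–Milgram theorem give $h\in\mathcal M_+$ with $\int(L_Uh-S)h_1w_{\eta_0}=0$ for all $h_1\in\mathcal M_+$. So $L_Uh-S\in\operatorname{span}\{1,\xi,|\xi|^2\}w_{\eta_0}^{-1}$. Being also microscopic, it vanishes. ∎

From now on, $w_\eta$ and $w_\star$ are evaluated at $\bar U(t,x)$. By (2.1),
$$
|\partial_tw_\eta|+|\mathcal Tw_\eta|\le C_\eta\tau^{-1/2}w_\eta,\qquad|\partial_{\xi_1}w_\eta|\lesssim\langle\xi\rangle w_\eta . \tag{3.4}
$$
The weight $1/\bar M$ would produce a factor $\langle\xi\rangle^3$ in the first bound. Here that factor is absorbed by $M_\sharp$.

## 4. Set-up of the a priori estimate

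In Sections 4–7 we consider a solution on an interval on which
$$
\mathcal E(t)\le\varepsilon^2,\qquad T\ge\varepsilon^{-6},
$$
with $\varepsilon$ small. Constants never depend on $\varepsilon$, $T$ or the interval. **Until $\eta$ is fixed in Section 7, only constants written $C_\eta$ depend on $\eta$.** The energy identities are justified in Section 8.

For $X\in\mathbb R^5$ let
$$
\Gamma(U)X=v^{-1}L_U^{-1}(I-P_U)(\xi_1X\cdot\nabla_UM_U).
$$
Define
$$
g=G-\Gamma(U)\bar U_x,\qquad W=U-\bar U=(\phi,\psi,\zeta),\qquad W^\circ=(\phi,\psi_1,\zeta).
$$
The stress and heat flux are
$$
\Sigma=\int(\xi_1-u_1)(\xi-u)G\,d\xi,\qquad q=\frac12\int(\xi_1-u_1)|\xi-u|^2G\,d\xi .
$$
By the Chapman–Enskog formulas that define $\mu$ and $\kappa$, the same moments of $\Gamma(U)U_x$ are
$$
\Sigma^{NS}=-\frac{\mu(\theta)}v\big(\tfrac43u_{1x},u_{2x},u_{3x}\big),\qquad q^{NS}=-\frac{\kappa(\theta)}v\theta_x . \tag{4.1}
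$$
We write $\tilde p=p-\bar p$, and similarly $\tilde s,\tilde\Sigma,\tilde q$.

The dissipation is $\mathcal D=\mathcal D_0+\mathcal D_1$, where
$$
\mathcal D_0=\|W_x\|^2+\|\gamma W^\circ\|^2+\|g\|_+^2,\qquad\mathcal D_1=\|(G_x,D,D_x)\|_+^2+\|E\|^2 .
$$
Errors are measured by
$$
\begin{aligned}
\mathcal B&=\varepsilon\sqrt{\mathcal D}+\tau^{-3/4},&\mathcal B_1&=\mathcal B+\|G_x\|_+,\\
\mathcal R&=\varepsilon\mathcal D+\tau^{-4/3},&\mathcal R_1&=\mathcal R+\|G_x\|_+\sqrt{\mathcal D}.
\end{aligned}
$$
Since $\tau^{-3/4}\sqrt{\mathcal D}\le\tau^{-1/6}\mathcal D+\tau^{-4/3}\le\mathcal R$, we have
$$
\mathcal B(\sqrt{\mathcal D}+\tau^{-3/4})\lesssim\mathcal R,\qquad\mathcal B_1(\sqrt{\mathcal D}+\tau^{-3/4})\lesssim\mathcal R_1 .
$$

By Lemmas 1 and 3, $|G-g|_+\lesssim|\bar U_x|$ and $\|(G-g)_x\|_+\lesssim\mathcal B$. The one-dimensional Sobolev inequality therefore gives
$$
\begin{gathered}
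\|(W,E)\|_{H^1}+\|(G,g,G_x,F_x)\|+\sup_x|(f,G,D)|\lesssim\varepsilon,\\
\sup_x(|E|+|D|_+)\lesssim\sqrt{\mathcal D},\qquad\sup_x|g|_+\lesssim\sqrt{\mathcal D}+\tau^{-3/4},\qquad\sup_x|f|_+\lesssim\varepsilon+\sqrt{\mathcal D},\\
\big\||U_x||G|\big\|+\big\||\bar U_x||G|_+\big\|+\big\||G||G|_+\big\|\lesssim\mathcal B .
\end{gathered}\tag{4.2}
$$

Taking moments in (1.1) and subtracting (2.4), we get
$$
\phi_t=\psi_{1x},\qquad\psi_t+\tilde p_x\mathbf e_1=-\tilde\Sigma_x+I_1\mathbf e_1,\qquad\theta\tilde s_t+\zeta\bar s_t=-\tilde q_x+I_2, \tag{4.3}
$$
where
$$
I_1=vEn-R_1,\qquad I_2=vE\int(\xi_1-u_1)D\,d\xi-\Sigma\cdot u_x-R_2 .
$$
Formula (4.1) shows that $|\Sigma|\lesssim|\bar u_x|+|g|$; the larger quantity $\bar\theta_x$ does not appear. Thus $I=(I_1,I_2)$ satisfies
$$
\|I\|_{L^1}\lesssim\mathcal D+\tau^{-1},\qquad\|I\|\lesssim\mathcal B,\qquad\int|W||I|\,dx\lesssim\mathcal R . \tag{4.4}
$$
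For the last bound we used $\tau^{-1}\|W\|_{L^\infty}\lesssim\tau^{-4/3}+\|W\|^2\|W_x\|^2$.

Next, $|(\tilde\Sigma,\tilde q)|\lesssim|g|+|\bar U_x||W^\circ|$ and $|(\Sigma,q)_x|\lesssim|G_x|+|u_x||G|$. Together with (4.3), this gives
$$
\begin{gathered}
\|(\tilde\Sigma,\tilde q)\|\lesssim\sqrt{\mathcal D}+\tau^{-1},\qquad\|\tilde s_t\|+\|\psi_t+\tilde p_x\mathbf e_1\|\lesssim\mathcal B_1,\\
\|W_t\|\lesssim\sqrt{\mathcal D}+\tau^{-3/4}.
\end{gathered}\tag{4.5}
$$

Finally, applying $I-P_U$ to the equation for $F$ gives
$$
G_t=L_U\big(G-\Gamma(U)U_x\big)+S_G,\qquad\|S_G\|_-\lesssim\mathcal B_1, \tag{4.6}
$$
where $S_G=Q(G,G)-(I-P_U)\big((\xi_1-u_1)\partial G+ED_\xi\big)$.

## 5. The fluid estimate

All integrals in this section are in $x$. Call $\mathcal C(t)$ a *corrector* if
$$
|\mathcal C|\lesssim\|W_x\|(\|W\|+\|G\|)+\tau^{-1/3}.
$$
Correctors may change from line to line. We write $A\doteq B$ if $A-B=\mathcal C'+O(\mathcal R_1)$ for some corrector $\mathcal C$.

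Put
$$
Z=|W_x|+\gamma|W^\circ|+\tau^{-1}|W|,\qquad\text{so that}\quad\|Z\|\lesssim\sqrt{\mathcal D}+\tau^{-1}.
$$
Call $Y$ a *multiplier* if $|Y|\lesssim|W|$, $|Y_x|\lesssim Z$ and $|Y_t|\lesssim|W_t|+\tau^{-1}|W|$.

**Lemma 4.** *Let $Y$ be a multiplier.*

*(a) $\int Y_x(\Sigma-\Sigma^{NS})\doteq0$ and $\int Y_x(q-q^{NS})\doteq0$.*

*(b) If $|\beta|\lesssim1$, $|\beta_x|\lesssim\gamma+\tau^{-1}$ and $|\beta_t|\lesssim\tau^{-1}$, then $\int\beta Y_x\tilde p_x\doteq-\int Y_t(\beta\psi_1)_x$.*

*Proof.* By (4.6), $G-\Gamma(U)U_x=L_U^{-1}(G_t-S_G)$. Let $\Lambda$ be the stress and heat-flux moments of $L_U^{-1}G$. Lemma 3(c) gives
$$
(\Sigma-\Sigma^{NS},\,q-q^{NS})=\Lambda_t+O\big(|S_G|_-+|U_t||G|\big).
$$
By (4.2), (4.5) and (4.6), the last term and $\Lambda_x$ are $O(\mathcal B_1)$ in $L^2$. Also $\|\Lambda\|\lesssim\|G\|$. Part (a) now follows from
$$
\int Y_x\Lambda_t=\frac d{dt}\int Y_x\Lambda+\int Y_t\Lambda_x .
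$$
For (b), (4.5) allows us to replace $\tilde p_x$ by $-\psi_{1t}$. Then
$$
-\int\beta Y_x\psi_{1t}=-\frac d{dt}\int\beta Y_x\psi_1+\int\beta_tY_x\psi_1-\int Y_t(\beta\psi_1)_x,
$$
and the middle term is $O(\mathcal R)$. ∎

Let
$$
H=\tfrac12|\psi|^2+\tfrac32\zeta+\bar p\phi-\bar\theta\tilde s\asymp|W|^2
$$
be the relative entropy, and let $b=m\,a(\Theta)\Theta^2\asymp1$.

**Proposition 5.** *There are a constant $A_1>0$ and a corrector $\mathcal C$ such that*
$$
\frac d{dt}\Big[\int\Big(H+\frac{A_1}2b\tilde s^2\Big)+\mathcal C\Big]+c\big(\|W_x\|^2+\|\gamma W^\circ\|^2\big)\le C\mathcal R_1 .
$$

*Proof.* **Step 1: relative entropy.** Regard $p$ and $\theta$ as functions of $(v,s)$. Let $p(U|\bar U)$ and $\theta(U|\bar U)$ be their remainders after first-order Taylor expansion at $(\bar v,\bar s)$. From $\frac32d\theta=\theta\,ds-p\,dv$ and $\theta_v=-p_s$ we obtain
$$
H_t=\psi\cdot\psi_t-\tilde p\phi_t+\zeta\tilde s_t-\bar v_t\,p(U|\bar U)+\bar s_t\,\theta(U|\bar U).
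$$
The function $p=v^{-5/3}e^{2s/3}$ is convex. By (2.3), the last two terms are therefore at most $C\gamma^2|W^\circ|^2$. Using (4.3) and (4.4),
$$
\frac d{dt}\int H\le\int\psi_x\cdot\tilde\Sigma+\int(\zeta/\theta)_x\tilde q+C\|\gamma W^\circ\|^2+C\mathcal R .
$$
Apply Lemma 4(a) with $Y=\psi_i$ and $Y=\zeta/\theta$. We have $q^{NS}-\bar q=-\kappa(\theta)\zeta_x/v+O(|\bar U_x||W^\circ|)$, and similarly for the stress. This produces the dissipation $c\|(\psi_x,\zeta_x)\|^2$, with errors $C\|\gamma W^\circ\|^2+C\mathcal R_1$.

Lemma 4(b) with $Y=\phi$ and $\beta=1$ gives $\int\phi_x\tilde p_x\doteq-\|\psi_{1x}\|^2$. Here $\tilde p_x=(\zeta_x-p\phi_x)/v+O(|\bar U_x||W^\circ|)$, so this relation controls $\|\phi_x\|^2$. Adding a small multiple of it, we obtain
$$
\frac d{dt}\Big(\int H+\mathcal C\Big)+c\|W_x\|^2\le C\|\gamma W^\circ\|^2+C\mathcal R_1 . \tag{5.1}
$$
The coefficient of $\|\gamma W^\circ\|^2$ is not small. We split this term as
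$$
\|\gamma W^\circ\|^2\asymp\|\gamma\tilde s\|^2+\mathcal A,\qquad\mathcal A:=\|\gamma(\tilde p,\psi_1)\|^2 .
$$

**Step 2: acoustic modes.** Put $\bar\lambda^2=5\bar p/(3\bar v)$. By (4.3),
$$
\tilde p_t+\bar\lambda^2\psi_{1x}=-\frac2{3v}\tilde q_x+O\big(|I_2|+\tau^{-1}|W|+|W||W_x|\big).
$$
Let $\omega=\exp(-A\arctan z)$, so that $\omega_x=-A\gamma\omega$. By (2.1), for a large fixed $A$,
$$
(\omega\bar\lambda^2)_x\le-c\gamma+C\tau^{-1},\qquad|\omega_t|\lesssim\tau^{-1}.
$$
Integrating the flux terms by parts and using (4.4) and (4.5), we get
$$
\frac d{dt}\int\omega\tilde p\psi_1=\frac12\int\big[(\omega\bar\lambda^2)_x\psi_1^2+\omega_x\tilde p^2\big]+O\big(\mathcal D+\tau^{-1}+\|W\|^{3/2}\|W_x\|^{3/2}\big).
$$
Multiply by $\tau^{-1/3}$ and use
$$
\tau^{-1/3}\gamma\ge\tau^{1/6}\gamma^2\ge\varepsilon^{-1}\gamma^2,\qquad\tau^{-1/3}\|W\|^{3/2}\|W_x\|^{3/2}\le\tau^{-4/3}+\|W\|^2\|W_x\|^2 .
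$$
The result is
$$
\frac d{dt}\Big(\tau^{-1/3}\int\omega\tilde p\psi_1\Big)+c\varepsilon^{-1}\mathcal A\le C\mathcal R . \tag{5.2}
$$
The quantity being differentiated is a corrector.

**Step 3: entropy mode.** Write $a=a(\Theta)$ and $Y=ma\Theta\tilde s$. Both $Y$ and $\Theta Y/\theta=b\tilde s/\theta$ are multipliers. By (4.3), (4.4) and Lemma 4(a),
$$
\frac d{dt}\int\frac b2\tilde s^2\doteq\int\Big(\frac{b_t}2\tilde s^2-b\tilde s\frac\zeta\theta\bar s_t\Big)+\int\Big(\frac{\Theta Y}\theta\Big)_x(q^{NS}-\bar q). \tag{5.3}
$$
We compute the right side up to errors involving
$$
\mathfrak e=\gamma|\tilde p|+\varepsilon Z+\tau^{-1}|W|\lesssim Z,\qquad\int\mathfrak eZ\lesssim\sqrt{\mathcal A\mathcal D}+\mathcal R\lesssim\varepsilon^{-1}\mathcal A+\mathcal R .
$$
Since $s=\frac52\ln\theta-\ln p$,
$$
\zeta/\bar\theta=\tfrac25(\tilde s+\tilde p/\bar p)+O(|W^\circ|^2). \tag{5.4}
$$
By (2.3), the first integrand in (5.3) is therefore
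$$
\Big(\frac{b_t}2-\frac{b\Theta_t}\Theta\Big)\tilde s^2+O(\mathfrak eZ)=-\frac z{4\tau}(r\Psi'-r')\frac{Y^2}m+O(\mathfrak eZ). \tag{5.5}
$$

Let $\hat\kappa$ be a primitive of $\kappa(\theta)/\theta$. Then
$$
q^{NS}-\bar q=-\tilde p\,\hat\kappa(\theta)_x-\bar p\big(\hat\kappa(\theta)-\hat\kappa(\bar\theta)\big)_x .
$$
By (5.4), $\hat\kappa(\theta)-\hat\kappa(\bar\theta)$ equals $\frac25\kappa(\bar\theta)(\tilde s+\tilde p/\bar p)$ plus a smooth function of $(\bar U,\phi,\zeta)$ that vanishes to second order at $\phi=\zeta=0$. The $x$-derivative of that function is $O(\varepsilon Z)$. Using $a\Theta=\frac25p^*\kappa(\Theta)$ and (2.2), we find
$$
q^{NS}-\bar q=-\frac{\bar p\kappa(\bar\theta)}{p^*\kappa(\Theta)}\Big(\frac Ym\Big)_x-\frac25\kappa(\bar\theta)\tilde p_x+O(\mathfrak e),\qquad
\Big(\frac{\Theta Y}\theta\Big)_x=\frac\Theta{\bar\theta}Y_x+O(\mathfrak e).
$$
Up to $O(\int\mathfrak eZ)$, the second integral in (5.3) is thus
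$$
-\int\alpha Y_x\Big(\frac Ym\Big)_x-\int\beta Y_x\tilde p_x,\qquad\alpha=\frac{\bar p\kappa(\bar\theta)\Theta}{p^*\kappa(\Theta)\bar\theta},\quad\beta=\frac{2\kappa(\bar\theta)\Theta}{5\bar\theta}.
$$
By (4.5), $\|Y_t\|\lesssim\mathcal B_1$. Lemma 4(b) then gives $\int\beta Y_x\tilde p_x\doteq0$.

Moreover $\alpha>0$, and $|(\alpha-1)(1/m)_x|\lesssim\tau^{-1}$ by (2.2). Dropping the negative term $-\int\alpha Y_x^2/m$ and integrating by parts,
$$
-\int\alpha Y_x\Big(\frac Ym\Big)_x\le\frac12\int\Big(\frac1m\Big)_{xx}Y^2+C\mathcal R=\frac1{2\tau}\int\big((\Psi')^2-\Psi''\big)\frac{Y^2}m+C\mathcal R . \tag{5.6}
$$
The main terms of (5.5) and (5.6) add up to $-\frac1{2\tau}\int VY^2/m$. Lemma 2 yields
$$
\frac d{dt}\Big(\int\frac b2\tilde s^2+\mathcal C\Big)+c\|\gamma\tilde s\|^2\le C\varepsilon^{-1}\mathcal A+C\mathcal R_1 . \tag{5.7}
$$

Finally, add (5.1), $A_1$ times (5.7) and $A_2$ times (5.2). Choose first $A_1$ and then $A_2$ large. Both are independent of $\varepsilon$. ∎

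## 6. Kinetic estimates

Write $\|h\|_\eta^2=\iint h^2w_\eta v\,d\xi dx$. Let $\|h\|_{\eta+}^2$ be the same integral with an extra factor $\langle\xi\rangle$.

### 6.1. The microscopic part

By (4.6),
$$
g_t=L_Ug-L_U\Gamma(U)W_x+S_G-(\Gamma(U)\bar U_x)_t .
$$
The last term has norm $O(\mathcal B)$ by (2.1) and (4.5). By (3.1), $|(L_U-L_{\bar U})g|_-\lesssim\varepsilon|g|_+$. Since $g$ is microscopic, Lemma 3(a) and (3.4) give
$$
\frac d{dt}\iint g^2w_{\eta_0}\,d\xi dx+c\|g\|_+^2\le C\|W_x\|^2+C\mathcal R_1 . \tag{6.1}
$$

### 6.2. The derivative of $F$

Put
$$
M'=v^{-1}\bar U_x\cdot\nabla_UM_U\in\ker L_U,\qquad h=\partial F-M'=v^{-1}(W_x\cdot\nabla_UM_U+G_x).
$$
Then $\|h\|\asymp\|W_x\|+\|G_x\|$, $\|h\|_+\lesssim\sqrt{\mathcal D}$ and $\|f_x-vh\|\lesssim\tau^{-1/2}$. Applying $\partial$ to (1.1),
$$
\mathcal Th+E(\partial D)_\xi=L_{\bar U}h+S_h,
$$
$$
S_h=(L_U-L_{\bar U})h+Q(\partial F,G)+Q(G,\partial F)-2nD_\xi-\mathcal TM' .
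$$
We have $\|S_h\|_-\lesssim\mathcal B$. For the collision terms this follows from (3.1), (4.2) and
$$
\big\||h|_+|G|\big\|+\big\||h||G|_+\big\|\lesssim\varepsilon\|h\|_++\|h\|\big(\tau^{-1/2}+\sup_x|g|_+\big)\lesssim\mathcal B .
$$
For the other terms, use $\|nD_\xi\|\lesssim\varepsilon\|n\|_{L^\infty}$ and
$$
|\mathcal TM'|\lesssim|\bar U_{xx}|+|\bar U_{xt}|+|\bar U_x|(|U_x|+|U_t|).
$$
Furthermore, $|P_{\bar U}h|\lesssim|W_x|$ and $|h-P_{\bar U}h-v^{-1}G_x|_+\lesssim\varepsilon|W_x|$. Lemma 3(a) and (3.4) give
$$
\frac12\frac d{dt}\|h\|_\eta^2+c\|G_x\|_+^2\le o_\eta\mathcal D+C_\eta\mathcal R-\iint E(\partial D)_\xi\,h\,w_\eta v . \tag{6.2}
$$

### 6.3. The charge

The Poisson equation, charge conservation and $E\in L^2$ imply $E_t=-2\int(\xi_1-u_1)D\,d\xi$. Hence both pairs $(d,e)=(D,E)$ and $(d,e)=(\partial D,2n)$ satisfy a system
$$
\mathcal Td+e\bar M_\xi=N_{\bar U}d+S,\qquad\partial e=2n_d,\qquad e_t=-2\int(\xi_1-u_1)d\,d\xi, \tag{6.3}
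$$
where $n_d=\int d\,d\xi$. The respective sources are
$$
S_0=Q(D,f)-Ef_\xi,\qquad S_1=Q(\partial D,f)+Q(D,\partial F)-2nf_\xi-EM'_\xi-Eh_\xi .
$$
By (3.1), (4.2) and $\|\partial F\|_+\lesssim\sqrt{\mathcal D}+\varepsilon$,
$$
\|S_0\|_-\lesssim\varepsilon(\|D\|_++\|E\|)+\sqrt{\mathcal D}\,\|D\|\lesssim\mathcal B,\qquad\|S_1+Eh_\xi\|_-\lesssim\mathcal B . \tag{6.4}
$$

Put $\hat\xi=\xi_1-\bar u_1$, $j_d=\int\hat\xi d\,d\xi$ and $d^\perp=d-P^0_{\bar U}d$. For a small $\iota>0$ define
$$
\mathcal H(d,e)=\frac12\|d\|_\eta^2+\int\Big(\frac{e^2}{4\bar\theta}-\iota ej_d\Big)v\,dx\asymp\|d\|_\eta^2+\|e\|^2 .
$$

**Lemma 6.** *For a suitable $\iota$ independent of $\eta$, and for all small $\eta$, solutions of (6.3) satisfy*
$$
\mathcal H'+c\big(\|d\|_{\eta+}^2+\|e\|^2\big)\le C_\eta\varepsilon\big(\|d\|^2+\|e\|^2\big)+\iint S\,(dw_\eta-\iota e\hat\xi)\,v .
$$

*Proof.* Since $\bar M_\xi=-\hat\xi\bar M/\bar\theta$ and $1-\bar Mw_\eta=\eta M_\sharp w_\eta\le1$, Cauchy–Schwarz gives
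$$
-\iint e\bar M_\xi\,d\,w_\eta v=\int\frac{ej_d}{\bar\theta}v+O(\eta^{1/2}\|e\|\|d\|_\eta).
$$
On the other hand,
$$
\frac d{dt}\int\frac{e^2v}{4\bar\theta}=-\int\frac{ej_d}{\bar\theta}v+O\big(\varepsilon(\|d\|^2+\|e\|^2)\big).
$$
Here we used $|(v/\bar\theta)_t|\lesssim|\psi_x|+\tau^{-1}$ and $\|e\|_{H^1}\lesssim\|e\|+\|d\|$. The two main terms cancel. By Lemma 3(a), the part of $\mathcal H$ without $\iota$ therefore has derivative at most
$$
-c\|d^\perp\|_{\eta+}^2+(o_\eta+C_\eta\varepsilon)\big(\|d\|_\eta^2+\|e\|^2\big)+\iint Sdw_\eta v .
$$

Next, (6.3) gives $\mathcal Te=2(\hat\xi n_d-j_d)$. We also have $|\mathcal T\hat\xi|\lesssim\tau^{-1}\langle\xi\rangle$ and
$$
\int\hat\xi^2d\,d\xi=\bar\theta n_d+O(|d^\perp|),\qquad|j_d|\lesssim|d^\perp|,\qquad-\int\hat\xi\bar M_\xi\,d\xi=\frac1{\bar v}.
$$
Integrating $v\,\mathcal T(e\hat\xi d)$, we obtain
$$
\frac d{dt}\int ej_dv\ge c\big(\|e\|^2+\|n_d\|^2\big)-C\|d^\perp\|_+^2-C\tau^{-1}\|e\|\|d\|+\iint Se\hat\xi v .
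$$
Finally, $\|d\|_{\eta+}\lesssim\|d^\perp\|_{\eta+}+\|n_d\|$ uniformly in $\eta$. Choose first $\iota$ and then $\eta$ small. ∎

Set
$$
\mathcal E_1=\tfrac12\|h\|_\eta^2+\mathcal H(D,E)+\mathcal H(\partial D,2n).
$$
Add (6.2) and the two instances of Lemma 6. The terms containing second derivatives combine, after integration by parts in $\xi_1$, into
$$
\iint Eh\,\partial D\,(w_\eta)_\xi\,v-2\iota\iint Enh\,v=O(C_\eta\varepsilon\mathcal D).
$$
Using (6.4), we conclude that
$$
\mathcal E_1'+c\mathcal D_1\le o_\eta\mathcal D+C_\eta\mathcal R . \tag{6.5}
$$

## 7. Closing the estimate

### 7.1. The unstarred norm

Add a small multiple of (6.1) to Proposition 5, and apply Young's inequality to $\|G_x\|_+\sqrt{\mathcal D}$. We obtain a functional $\mathcal E_0$ with
$$
\mathcal E_0'+c\mathcal D_0\le C\mathcal D_1+C\mathcal R .
$$
By the definition of a corrector and $\|G\|\lesssim\|g\|+\tau^{-1/4}$,
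$$
c(\|W\|^2+\|g\|^2)-C\|h\|^2-C\tau^{-1/3}\le\mathcal E_0\le C(\mathcal E+\tau^{-1/3}).
$$
None of these constants depends on $\eta$. We now choose the parameters in the following order.

1. Choose $A_3$ so large that $A_3\mathcal E_1$ dominates $C\|h\|^2$, and $A_3$ times the dissipation in (6.5) dominates $C\mathcal D_1$.
2. Fix $\eta$ so small that $A_3o_\eta\mathcal D$ is absorbed.
3. Take $\varepsilon$ so small that the terms $C_\eta\varepsilon\mathcal D$ are absorbed.

Then
$$
(\mathcal E_0+A_3\mathcal E_1)'+c\mathcal D\le C\tau^{-4/3}.
$$
With $\delta_*=\mathcal E(0)+T^{-1/3}$, integration gives
$$
\|(f,f_x,D,D_x)(t)\|^2+\|E(t)\|^2+\int_0^t\mathcal D\lesssim\delta_* . \tag{7.1}
$$

### 7.2. The starred norm and the velocity derivative

Write (1.1) as
$$
\begin{aligned}
\mathcal Tf+ED_\xi&=L_{\bar U}f+Q(f,f)-\mathcal T\bar M,\\
\mathcal TD+Ef_\xi&=N_{\bar U}D+Q(D,f)-E\bar M_\xi .
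\end{aligned}\tag{7.2}
$$
Let $\partial_{(0)}=1$, $\partial_{(1)}=\partial$ and $\partial_{(2)}=\partial_{\xi_1}$, and put
$$
\mathcal N_i=\iint\big[(\partial_{(i)}f)^2+(\partial_{(i)}D)^2\big]w_\star v,\qquad\mathcal N_i^+=\|\partial_{(i)}(f,D)\|_{\star+}^2 .
$$
Apply $\partial_{(i)}$ to (7.2) and use Lemma 3(b).

The two top-order field terms form a $\xi_1$-derivative, as before. The weight errors are absorbed, since $|\mathcal Tw_\star|+|E(w_\star)_\xi|\lesssim\varepsilon\langle\xi\rangle w_\star$. The projection terms are bounded by $\|(f,D)\|^2$ for $i=0,2$ (integrate by parts in $\xi_1$ when $i=2$), and by $\|(f_x,D_x)\|^2$ for $i=1$.

For the remaining terms we use (3.1), $[\partial_{\xi_1},\mathcal T]=\partial$, $\sup_x|(f,D)|_\star\lesssim\varepsilon$ and $\sup_x|(f,D)|_{\star+}\lesssim(\mathcal N_0^+\mathcal N_1^+)^{1/4}$. Their squared $\|\cdot\|_{\star-}$ norms are bounded by a constant times
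$$
\begin{aligned}
i=0:&\quad\varepsilon^2\mathcal N_0^++\tau^{-1/2}+\|E\|^2,\\
i=1:&\quad\varepsilon^2\mathcal N_1^++\mathcal N_1(\mathcal N_0^+\mathcal N_1^+)^{1/2}+\tau^{-1}(1+\mathcal N_0^+)+\|E\|^2+\|n\|_{H^1}^2,\\
i=2:&\quad\varepsilon^2\mathcal N_2^++\mathcal N_0^++\mathcal N_1^++\tau^{-1/2}+\|E\|^2 .
\end{aligned}
$$
With (7.1) and Young's inequality, this gives
$$
\mathcal N_0'+c\mathcal N_0^+\lesssim\delta_*,\qquad\mathcal N_2'+c\mathcal N_2^+\lesssim\delta_*+\mathcal N_0^++\mathcal N_1^+,
$$
$$
\mathcal N_1'+c\mathcal N_1^+\lesssim\|(f_x,D,D_x)\|^2+\|E\|^2+\tau^{-1}+(\tau^{-1}+\mathcal N_1^2)\mathcal N_0^+ . \tag{7.3}
$$
Note that $\tau^{-1}+\mathcal N_1^2\lesssim\varepsilon^4$. For a small fixed $c'>0$, the sum $\mathcal N=\mathcal N_0+\mathcal N_1+c'\mathcal N_2$ therefore satisfies
$$
\mathcal N'+c\sum_i\mathcal N_i^+\lesssim\delta_* .
$$
Since $\mathcal N\lesssim\sum_i\mathcal N_i^+$, we obtain
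$$
\mathcal E(t)\le C\delta_*,\qquad\int_{t'}^t\sum_i\mathcal N_i^+\le C\delta_*(1+t-t')\quad(t'\le t). \tag{7.4}
$$

## 8. Proof of the Theorem

**Local existence and uniqueness.** Suppose $\mathcal E(t_0)\le\varepsilon^2$. In this paragraph we use the Eulerian variables $(t,y)$. Freeze $M^0(y)=\bar M(t_0,x(t_0,y))$, and let $L^0,N^0$ be the associated operators. The source $\xi_1M^0_y$ and its $y$- and $\xi_1$-derivatives are bounded in $\|\cdot\|_\star$, uniformly in $t_0$.

Write $F=M^0+k$. Given $(\hat k,\hat D,\hat E)$ with $\hat E_y=2\int\hat D\,d\xi$, solve on $[t_0,t_0+t_1]$, with the given data,
$$
\begin{aligned}
(\partial_t+\xi_1\partial_y)k+\hat ED_\xi&=L^0k+Q(\hat k,\hat k)-\xi_1M^0_y,\\
(\partial_t+\xi_1\partial_y)D+\hat E(k+M^0)_\xi&=N^0D+Q(\hat D,\hat k),\qquad E_t=-2\int\xi_1D\,d\xi .
\end{aligned}
$$
For $k\pm D$ these are transport equations along the Lipschitz fields $(\xi_1,\pm\hat E)$, with damping $\nu\asymp\langle\xi\rangle$. They are coupled through operators that are bounded in $|\cdot|_\star$, by the proof of Lemma 3. They are therefore solvable by characteristics and Duhamel's formula. Integrating the second equation in $\xi$ shows that $E_y=2\int D\,d\xi$ is preserved.

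Let $\mathsf N$ be the norm of $(k,D,E)$ in the solution class of Section 1.3, with $y$ in place of $x$, and let $\hat{\mathsf N}$ be that of $(\hat k,\hat D,\hat E)$. The constraint gives $\|\hat E\|_{W^{1,\infty}}\lesssim\hat{\mathsf N}$. For small $\hat{\mathsf N}$ and $t_1\le1$, the energy estimate with weight $1/M_\star$ and (3.1) give
$$
\mathsf N\le C\big(\varepsilon+\sqrt{t_1}+\hat{\mathsf N}^2\big).
$$
So the ball of radius $\rho=2C(\varepsilon+\sqrt{t_1})$ is invariant when $\rho$ is small.

Estimate the difference of two iterates in the same norm without derivatives. The field terms are handled by $\|(\hat E_1-\hat E_2)k_\xi\|_\star\lesssim\|\hat E_1-\hat E_2\|_{H^1}\|k_\xi\|_\star$, its analogue for $D$, and the constraint. The Lipschitz constant is at most $C(\rho+\sqrt{t_1})<1$.

The iterates thus converge, and the limit lies in the ball by weak compactness. It solves the linear problem with its own coefficients, so it is continuous in time in the full norm. The difference estimate also gives uniqueness. The lifespan $t_1$ is independent of $t_0$. The map $y\mapsto x$ is bi-Lipschitz, and $\mathcal E$ is continuous.

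**Justification of the energy identities.** The sum and difference of each pair estimated above, such as $h\pm\partial D$, solve transport equations along the Lipschitz fields $(\xi_1,\pm E)$. The unknowns are square integrable in time in the $+$ norm, and the sources in the $-$ norm. The summed energy identities used in (6.5) and Section 7.2 therefore follow by cutoff, mollification and Friedrichs' commutator lemma. The identities in Lemma 4 involve only first derivatives and follow by density.

**Global existence.** Fix $\varepsilon$ as in Section 7 and small enough for the local theory. Choose $\varepsilon_0<\varepsilon^2$ and $T_0\ge\varepsilon^{-6}$ so that $C(\varepsilon_0+T_0^{-1/3})\le\varepsilon^2/2$ in (7.4). By continuity, the bound $\mathcal E\le\varepsilon^2$ persists. The solution is global and (1.3) holds.

**Exponential decay.** Lemma 6 and the first bound in (6.4) give
$$
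\mathcal H(D,E)'+c\,\mathcal H(D,E)\le C\mathcal D\,\mathcal H(D,E).
$$
By (7.1), $\int_0^\infty\mathcal D\lesssim1$. Gronwall's inequality proves (1.5) with the unstarred norm of $D$.

For $\mathcal N_D=\iint D^2w_\star v$, the second equation of (7.2), with $Ef_\xi$ treated as a source, gives
$$
\mathcal N_D'+c\mathcal N_D\lesssim\|D\|^2+\|E\|^2+(\mathcal N_0^++\mathcal N_1^+)\mathcal N_D .
$$
Since $\delta_*$ is small, (7.4) and Gronwall's inequality prove (1.5).

**Convergence.** We have $0\le\mathcal E_1\lesssim\mathcal D$, and (6.5) gives $\mathcal E_1'\lesssim\mathcal D+\tau^{-4/3}$. Both upper bounds are integrable in time, so $\mathcal E_1\to0$. Hence $\|(f_x,D,D_x)\|+\|E\|\to0$, and (7.3) becomes
$$
\mathcal N_1'+(c-C\mathcal N_0^+)\mathcal N_1\le o(1)\,(1+\mathcal N_0^+)\qquad(t\to\infty).
$$
By (7.4) and Gronwall's inequality, $\mathcal N_1\to0$. Since $\sup_x|(f,D)|_\star^2\lesssim(\mathcal N_0\mathcal N_1)^{1/2}$, this proves (1.4).

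**Positivity.** The function $F_A$ solves $\mathcal TF_A+E(F_A)_\xi=Q(F_A,F)$. The collision frequency of $F$ is at least $c\langle\xi\rangle$, because $\sup_x|f|_\star$ is small. Denoting negative parts by a superscript $-$, we have
$$
-Q^+(F_A,F)\le Q^+(F_A^-,|F|)+Q^+(|F_A|,F^-),\qquad2F^-\le F_A^-+F_B^- .
$$
The same holds for $F_B$, with $E$ replaced by $-E$. The operator $Q^+(\cdot,\bar M)=Q^+(\bar M,\cdot)$ is bounded in $|\cdot|_\star$, by the bound on $k_2$ in Section 3. Test the equations with $-F_A^-/M_\star$ and $-F_B^-/M_\star$ and use (3.1). For $\mathcal P=\iint[(F_A^-)^2+(F_B^-)^2]v/M_\star$ we obtain
$$
\mathcal P'\lesssim(1+\mathcal N_0^++\mathcal N_1^+)\,\mathcal P .
$$
Thus $\mathcal P(0)=0$ implies $\mathcal P\equiv0$.

**Uniformity.** Every constant depends only on $M_\star$, $\mathcal K$ and the bounds in Section 2. No lower bound on a wave strength was used. The constants are therefore uniform on compact sets of admissible Riemann data. ∎
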